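\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fin}{\hfill$\diamond$\bigskip}
\newcommand{\sect}[1]{\bigskip\noindent{#1}\par\nopagebreak\bigskip}

\title{\large BRANCHING AND DIRICHLET FORMS\\ IN THE SIMULATION OF DENSITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Bouleau used the operators $\Gamma$ and $A$ of a local Dirichlet form to compute the
density of a real random variable at the rate $N^{-1/2}$. The known extension of his formula to $\RR^d$ has
infinite variance. We reach the rate $N^{-1/2}$ in every dimension without asking for more derivatives. Under
moment conditions, and when the semigroup can be simulated, we construct an unbiased estimator of the density at a
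point, with finite variance and finite mean cost, which evaluates only $X$, $\Gamma[X]$ and $A[X]$. It uses a
random tree of short moves. If the first order integration by parts weight is also available,
$\lfloor d/2\rfloor+1$ generations suffice, and we prove that this number cannot be lowered.

\sect{1. INTRODUCTION}

For a real random variable $X$ with density $f$, Bouleau [7, prop.~4] proves
\begin{equation}\label{bou}
f(x)=\tfrac12\,\EE\Big[\mbox{sign}(x-X)\Big(\Gamma\Big[X,\frac1{\Gamma[X]}\Big]+\frac{2A[X]}{\Gamma[X]}\Big)\Big],
\end{equation}
so that the law of large numbers applies directly to $f(x)$. In $\RR^d$ the sign is replaced by a kernel of size
$|x-X|^{1-d}$ (Malliavin and Thalmaier [17]), whose square is not locally integrable when $d\geq2$. One can recover
a finite variance by accepting a bias, or by differentiating $X$ a number of times which grows with $d$. Our main
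result, proposition 4, avoids both by giving up the independence of the drawings. Proposition 3 shows that
independence has to be given up.

We work on an error structure $(\Omega,\mathcal A,\PP,\DD,\Gamma)$ (cf [7], [8]), with local Dirichlet form
$\frac12\EE\Gamma[\cdot]$, generator $(A,\mathcal DA)$ and $1\in\DD$. The form is assumed quasi-regular. It then has
an associated diffusion $(\omega_t)$, with transition kernels $P_t$, which we always start from its reversible law
$\PP$. For $X\in(\mathcal DA)^d$ we write
$$\sigma=(\Gamma[X_i,X_j])_{i,j\leq d},\qquad b=(A[X_i])_{i\leq d}.$$
To cover conditional expectations we also fix $G\in\DD$; for the density, take $G=1$. Matrices carry the operator
norm. Our hypothesis, in which always $p\geq8d+10$, is the following.

\medskip\noindent$(H_p)$\quad{\it The $\sigma_{ij}$ belong to $\DD$, $\sigma$ is a.s.\ invertible, and}
$$M=1+|b|+|\sigma|+|\sigma^{-1}|+\sum_{i,j}\Gamma[\sigma_{ij}]^{1/2}+|G|+\Gamma[G]^{1/2}\ \in L^p .$$

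Like (\ref{bou}), it involves two derivatives of $X$ only. We suppose that we can draw a point from $\PP$ or from
$P_t(\omega,\cdot)$, and evaluate $X,\sigma,b,G$ there. The {\it cost} of a procedure is the number of points drawn.
Here is how $P_t$ is sampled in the three settings of [7].

\bigskip\noindent{\bf Example 1.} Wiener space.\medskip

For the Ornstein-Uhlenbeck structure, Mehler's formula moves $\omega$ to
$e^{-t/2}\omega+\sqrt{1-e^{-t}}\,\hat\omega$, where $\hat\omega$ is an independent Brownian path. With $G=1$, Meyer's
inequalities give $(H_p)$ for all $p$ if $X$ has two Malliavin derivatives in every $L^q$ and $1/\det\sigma$ has all
its moments. This covers uniformly elliptic equations with $\mathcal C^2$ coefficients having bounded derivatives, and
their Euler schemes. For a scheme, only finitely many Gaussian increments have to be moved, and our constants depend
on the scheme through $\|M\|_p$ alone.

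\bigskip\noindent{\bf Example 2.} Poisson space.\medskip

For the white structure over a finite intensity measure, $P_t$ moves the points of the configuration independently by
the diffusion of the base space, so it is enough to sample that diffusion. As $\Gamma$ vanishes on the empty
configuration, $(H_p)$ requires a product with another structure, for instance a Gaussian error on an initial value.

\bigskip\noindent{\bf Example 3.} Monte Carlo space.\medskip

Let each regular coordinate $U$ carry the operator $x^2(1-x)^2u'^2$. Under $P_t$, the variable $\log(U/(1-U))$ follows
a Brownian motion with drift $-\frac12\tanh(\cdot/2)$, which can be sampled exactly [4]. The irregular coordinates
do not move.

\bigskip
Throughout, $C$ is a constant depending only on $d$, $p$, a bound for $\|M\|_p$, and the parameters $L,\theta,\kappa$
introduced below. We shall use two known results.

\medskip\noindent$\bullet$ {\it Stochastic calculus} ([9, chap.~5], extended to quasi-regular forms in [16, chap.~VI]).
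Elements of $\DD$ are taken quasi-continuous. To each $Y\in\DD$ corresponds a continuous martingale $\mathcal N^Y$, and
$d\langle\mathcal N^Y,\mathcal N^{Y'}\rangle_v=\Gamma[Y,Y'](\omega_v)dv$. If $Y\in\mathcal DA$, then
$dY(\omega_v)=d\mathcal N^Y_v+A[Y](\omega_v)dv$. For any $Y\in\DD$ and $v\leq t$ we have the Lyons-Zheng decomposition
$$Y(\omega_v)-Y(\omega_0)=\tfrac12\mathcal N^Y_v-\tfrac12(\hat{\mathcal N}^Y_t-\hat{\mathcal N}^Y_{t-v}),$$
where $\hat{\mathcal N}^Y$ is $\mathcal N^Y$ computed on the path reversed at time $t$. The Burkholder-Davis-Gundy
inequality and stationarity then give, for $q\geq2$,
\begin{equation}\label{lz}
\Big\|\sup_{v\leq t}|Y(\omega_v)-Y(\omega_0)|\Big\|_q\leq c_q\sqrt t\,\big\|\Gamma[Y]^{1/2}\big\|_q .
\end{equation}

\noindent$\bullet$ {\it Bounded densities} ([2, section 2]). Let $q>d$ and $G\in L^q$. Suppose that there is
$H^G\in(L^q)^d$ such that, for all $\varphi\in\mathcal C_c^\infty(\RR^d)$,
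\begin{equation}\label{ibp}
\EE[G\,\partial_i\varphi(X)]=-\EE[\varphi(X)H_i^G],\qquad i=1,\ldots,d,
\end{equation}
and that the same holds with $1$ in place of $G$. Then $X$ has a continuous density $f$, bounded in terms of $d$, $q$
and $\|H^1\|_q$, and $f(x)\EE[G|X=x]$ has a continuous version. We denote this version by $f_G$; thus $f_1=f$.

\sect{2. DIMINISHING THE VARIANCE}

The variance is large because a drawing falls within distance $r$ of $x$ with probability of order $r^d$ only. Write
$r=\rho^L$. From a point where $|X-x|$ is about $\rho^j$, a move of duration about $\rho^{2j}$ reaches the distance
$\rho^{j+1}$ with probability about $\rho^d$. We shall try $\rho^{-d}$ such moves. This keeps the mean population
bounded, and only the first factor $\rho^d=r^{d/L}$ remains to be paid in the variance. We begin with two lemmas.

\bigskip\noindent{\bf Lemma 1.} {\it Assume $(H_p)$ and put $T=G\sigma^{-1}$. Then $T_{ij}\in\DD$, $|T|\leq M^2$ and
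$\Gamma[T_{ij}]^{1/2}\leq CM^4$. Relation (\ref{ibp}) holds for every bounded $\mathcal C^1$ function $\varphi$ with
bounded gradient, with
$$H_i^G=\sum_j\big(\Gamma[X_j,T_{ij}]+2T_{ij}b_j\big),\qquad |H^G|\leq CM^5 .$$
Consequently $f_G$ is continuous and}
\begin{equation}\label{ball}
\PP(|X-x|\leq r)\leq Cr^d\qquad(x\in\RR^d,\ r>0).
\end{equation}

\noindent{\bf Proof.} Let $T^n=n\tanh(G/n)\,(\sigma+I/n)^{-1}$. By the functional calculus its entries belong to
$\DD\cap L^\infty$, with $|T^n|\leq M^2$ and $\Gamma[T^n_{ij}]^{1/2}\leq CM^4$. The functional calculus and dominated
convergence show that $T^n_{ij}$ and $T^n_{ij}\varphi(X)$ are Cauchy sequences in $\DD$. Their limits are $T_{ij}$ and
$T_{ij}\varphi(X)$. Since $T\sigma=GI$,
$$\sum_j\Gamma[X_j,T_{ij}\varphi(X)]=G\,\partial_i\varphi(X)+\varphi(X)\sum_j\Gamma[X_j,T_{ij}].$$
The left-hand side has expectation $-2\sum_j\EE[b_jT_{ij}\varphi(X)]$, which gives (\ref{ibp}). The bound on $H^G$
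follows from the Cauchy-Schwarz inequality for $\Gamma$. All this applies to $G=1$ as well, and we conclude by the
result of [2] with $q=p/5>d$.\fin

\noindent{\bf Lemma 2.} {\it Assume $(H_p)$. Let $0<\kappa<d/2$, $0<s\leq1$, $r>0$ and $B=\{|X-x|\leq r\}$. There is
a random variable $e_s\geq0$ with $\EE e_s\leq Cs^{p/4}$ such that}
$$P_s\one_B\leq5\,(Mr^2/s)^\kappa+e_s\qquad\mbox{\it a.s.}$$

\noindent{\bf Proof.} Define $\varepsilon\in\,]0,1[$ and $a=1+2\varepsilon$ by $\kappa=d(1-\varepsilon)/(2a)$. An index
$v$ on $X,\sigma,b,M$ means evaluation at $\omega_v$. Put $\gamma=\sigma_0$ and, for $0\leq v\leq s$,
$$Y_v=X_v-x,\qquad\tau_v=M_0r^2+s-v,\qquad\beta_v=b_v\cdot\gamma^{-1}b_v,$$
$$\Phi_v=\tau_v^{-\kappa}\exp\Big(-\frac{Y_v\cdot\gamma^{-1}Y_v}{2a\tau_v}-\frac1{2\varepsilon}\int_0^v\beta_u\,du\Big).$$
With $z=\gamma^{-1}Y_v/(a\tau_v)$, It\^o's formula shows that the drift of $\Phi$ is $\Phi_v$ times
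$$\frac1{\tau_v}\Big(\kappa-\frac{\tr(\gamma^{-1}\sigma_v)}{2a}\Big)+\frac12\,z\cdot(\sigma_v-a\gamma)z-b_v\cdot z
-\frac{\beta_v}{2\varepsilon}.$$
Let $v^*=\inf\{v:M_0|\sigma_v-\gamma|\geq\varepsilon\}$. Before $v^*$ we have
$(1-\varepsilon)\gamma\leq\sigma_v\leq(1+\varepsilon)\gamma$. The first term is then nonpositive, and the others add up
to at most
$$-\frac\varepsilon2\,z\cdot\gamma z-b_v\cdot z-\frac{\beta_v}{2\varepsilon}
=-\frac1{2\varepsilon}\big|\varepsilon\gamma^{1/2}z+\gamma^{-1/2}b_v\big|^2\leq0 .$$
Hence $\Phi_{v\wedge v^*}$ is a nonnegative supermartingale, and $\Phi_0\leq s^{-\kappa}$.

Let $F$ be the event $\{v^*>s,\ \int_0^s\beta_u\,du\leq2\varepsilon\}$. On $F\cap\{\omega_s\in B\}$ we have
$Y_s\cdot\gamma^{-1}Y_s\leq\tau_s$, so $\Phi_s\geq e^{-3/2}(M_0r^2)^{-\kappa}$. As $e^{3/2}<5$, the stated inequality
holds with $e_s=\PP(F^c|\omega_0)$. Finally, by (\ref{lz}) and H\"older's inequality,
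$$\Big\|M_0\sup_{v\leq s}|\sigma_v-\gamma|\Big\|_{p/2}\leq C\sqrt s,\qquad
\Big\|\int_0^s\beta_u\,du\Big\|_{p/3}\leq Cs,$$
and Markov's inequality gives $\PP(F^c)\leq Cs^{p/4}$.\fin

We now define the tree. Fix $x\in\RR^d$, integers $L,k\geq1$ and $0<\theta\leq1/4$, and put
$$\rho=2^{-k},\qquad r_k=\rho^L,\qquad m=\rho^{-d},\qquad t_j=\rho^{2(j+\theta)} .$$
Generation 1 consists of one particle, drawn from $\PP$, with weight 1. A particle of generation $j<L$ located at
$\omega$ has
$$n_j(\omega)=\begin{cases}m&\mbox{if }|X(\omega)-x|\leq2\rho^j,\\ 1&\mbox{otherwise}\end{cases}$$
children. They are drawn independently from $P_{t_j}(\omega,\cdot)$ and share the weight of their parent equally. The
particles of generation $L$ are the leaves. Writing $w(v)$ for the weight of a particle $v$, we set
$$Z_k(g)=\sum_{v\ \mathrm{leaf}}w(v)\,g(v).$$
Here $g$ is a function of a point of $\Omega$ and possibly of auxiliary drawings, which are made afresh at each leaf.
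In $\EE g$, the point has law $\PP$. For $k=0$ we put $r_0=1$ and let $Z_0(g)$ be a single drawing of $g$.

\bigskip\noindent{\bf Proposition 1.} {\it Assume $(H_p)$ with $\theta(p-10)\geq2dL$, and put $\eta=(2d+10)\theta$.

a) For square integrable $g$, $\EE Z_k(g)=\EE g$ and $\EE Z_k(g)^2\leq\EE g^2$.

b) The mean number of particles in the tree is at most $C$.

c) If $|g|\leq W\one_{\{|X-x|\leq r_k\}}$, then}
$$\EE Z_k(g)^2\leq C\,\|W\|_{p/5}^2\;r_k^{2d}\;2^{k(d+\eta)} .$$

\noindent{\bf Proof.} Write $r=r_k$. Let $\xi_j=\omega_{t_1+\cdots+t_{j-1}}$ for $1\leq j\leq L$; each $\xi_j$ has law
$\PP$. Put $w_j=\prod_{i<j}n_i(\xi_i)^{-1}$. If $v_1,\ldots,v_j$ denote the positions along the line of descent of a
particle $v$ of generation $j$, induction on $j$ gives, for $\Psi\geq0$,
\begin{equation}\label{line}
\EE\sum_{v\ \mathrm{in\ generation}\ j}w(v)\,\Psi(v_1,\ldots,v_j)=\EE\Psi(\xi_1,\ldots,\xi_j).
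\end{equation}
This proves the equality in a). The inequality follows by convexity, since the weights of the leaves add up to 1.

By (\ref{line}), generation $j$ has mean size $\EE[1/w_j]$. Considering the last index $i<j$ with $n_i(\xi_i)=m$, and
using (\ref{ball}), we obtain b):
$$\EE[1/w_j]\leq1+\sum_{i<j}m^i\,\PP(|X-x|\leq2\rho^i)\leq C.$$

For c), take first $g=\one_B$ with $B=\{|X-x|\leq r\}$. Let $s_j=t_j+\cdots+t_{L-1}$, so that $s_L=0$ and
$t_j\leq s_j\leq2t_j\leq 2\rho^2$ for $j<L$. Let $h_j=P_{s_j}\one_B$. Expand $Z_k(\one_B)^2$ over ordered pairs of
leaves, and group the pairs by their last common ancestor $v$. If $v$ is in generation $j<L$, the subtrees of its $n$
children are conditionally independent, and each contributes $w(v)h_j(v)/n$ to the conditional mean of $Z_k(\one_B)$.
The pairs attached to $v$ therefore contribute at most $w(v)^2h_j(v)^2$ in conditional mean. This is also true for
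$j=L$. By (\ref{line}) and the Markov property,
\begin{equation}\label{pairs}
\EE Z_k(\one_B)^2\leq\sum_{j=1}^L\EE[w_jh_j(\xi_j)^2]=\sum_{j=1}^L\EE[w_jh_j(\xi_j)\one_B(\xi_L)].
\end{equation}

Let $F$ be the event that $|X(\xi_L)-X(\xi_i)|\leq\rho^i$ and $M(\xi_i)\leq\rho^{-\theta}$ for all $i<L$. By (\ref{lz})
and Markov's inequality, $\PP(F^c)\leq C\rho^{\theta p}\leq Cr^{2d}$. On $F\cap\{\xi_L\in B\}$ every $n_i(\xi_i)$ equals
$m$, so that $w_j=\rho^{d(j-1)}$.

Apply lemma 2 with $\kappa=\frac d2(1-\frac\theta{2L})$. On $F$ we get, for $j<L$,
$$h_j(\xi_j)\leq5\rho^{\kappa(2(L-j)-3\theta)}+e_{s_j}(\xi_j)\leq5\rho^{d(L-j)-2d\theta}+e_{s_j}(\xi_j),$$
where $\EE e_{s_j}\leq C\rho^{p/2}\leq Cr^{2d}$. The last bound on $h_j$ is trivial for $j=L$, with $e_0=0$. Since
$w_j\leq1$ and $h_j\leq1$, it follows from (\ref{pairs}) and (\ref{ball}) that
$$\EE Z_k(\one_B)^2\leq C\rho^{d(L-1)-2d\theta}\,\PP(B)+Cr^{2d}\leq Cr^{2d}\rho^{-d-2d\theta}.$$

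In the general case we may suppose $\|W\|_{p/5}=1$. Then $|g|\leq\rho^{-5\theta}\one_B+W'$, where
$W'=W\one_{\{W>\rho^{-5\theta}\}}$ satisfies $\EE W'^2\leq\rho^{\theta(p-10)}\leq r^{2d}$. We apply the preceding bound
to the first term and a) to the second.\fin

\sect{3. RATES AND DEPTH}

We first split $f_G(x)$ according to the distance to $x$. Let $K(y)=y/(|S^{d-1}|\,|y|^d)$, a field which is divergence
free outside the origin. Fix a smooth radial function $\chi:\RR^d\to[0,1]$, equal to 1 for $|y|\leq1/4$ and to 0 for
$|y|\geq1/2$. Put
$$V_0(y)=K(y)\big(1-\chi(y/r_1)\big),\qquad V_k(y)=K(y)\big(\chi(y/r_k)-\chi(y/r_{k+1})\big)\quad(k\geq1).$$
For $k\geq1$, $V_k$ vanishes outside $\{|y|\leq r_k/2\}$, and for all $k\geq0$
\begin{equation}\label{V}
|\nabla^lV_k|\leq Cr_k^{1-d-l},\qquad l=0,1,2 .
\end{equation}
The divergence of $V_0+\cdots+V_{n-1}$ is $r_n^{-d}\psi(\cdot/r_n)$, where $\psi=-K\cdot\nabla\chi$ has compact support
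and integral 1. As $f_G$ is continuous,
\begin{equation}\label{sum}
f_G(x)=\sum_{k\geq0}I_k,\qquad I_k=\EE[G\,\dv V_k(X-x)].
\end{equation}
By lemma 1, $I_k=\EE g_k$ with
$$g_k=-V_k(X-x)\cdot H^G .$$
For $k\geq1$ we have $|g_k|\leq Cr_k^{1-d}M^5\one_{\{|X-x|\leq r_k\}}$, and $|g_0|\leq CM^5$. H\"older's inequality with
(\ref{ball}), and proposition 1 under its hypothesis, give for all $k\geq0$
\begin{equation}\label{level}
|I_k|\leq Cr_k^{1-5d/p},\qquad\EE Z_k(g_k)^2\leq C\,2^{-k(2L-d-\eta)} .
\end{equation}

\noindent{\bf Proposition 2.} {\it Let $G=1$, assume $(H_p)$ for all $p$, and let $\delta>0$. Trees with $L$
generations give estimators of $f(x)$ with mean cost $O(N)$ and the following errors in $L^2$.

a) $O(N^{-\frac{2L}{d+4L}+\delta})$, if $f$ is $\mathcal C^2$ near $x$. This estimator is nonnegative and evaluates
only $X$.

b) $O(N^{-\frac Ld+\delta})$, if $L\leq d/2$. This estimator evaluates $X$ and $H^1$.}

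\bigskip\noindent{\bf Proof.} We take $\theta$ small and then $p$ large, depending on $\delta$.

a) Let $\phi$ be a bounded even probability density supported in the unit ball. Average $N$ independent copies of
$Z_k(r_k^{-d}\phi((X-x)/r_k))$. By proposition 1 the mean square error is $O(2^{-4kL}+2^{k(d+\eta)}/N)$. Choose $2^k$
of order $N^{1/(d+4L)}$.

b) Choose $2^n$ of order $N^{1/d}$. For each $k\leq n$ average $\lceil N/(n+1)\rceil$ independent copies of $Z_k(g_k)$,
and add the results. By (\ref{level}) the bias is $O(2^{-nL(1-5d/p)})$ and the variance is
$O(n2^{n(d-2L+\eta)}/N)$.\fin

The exponent in a) is that of the usual kernel method in dimension $d/L$. For $L=2$ it is the exponent $4/(d+8)$ which
the random kernel of [7] attains under other hypotheses, and for $L\geq3$ it is larger.

We now show that the exponent in b) is optimal. Take $\Omega=\RR^d$ with the Ornstein-Uhlenbeck structure, so that
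$P_t(\omega,\cdot)$ is Gaussian with mean $e^{-t/2}\omega$ and covariance $(1-e^{-t})I$. Let $\mathcal X$ be the family
of maps
$$X(\omega)=\omega+c\sum_na_n\,\chi(\omega/a_n)\,\omega ,$$
where $(a_n)$ is an empty, finite or infinite sequence of positive numbers with $a_1\leq1$ and $a_{n+1}\leq a_n/4$.
The $n$-th term of the sum has gradient $O(a_n)$. Its second derivatives are bounded uniformly in $n$ and supported in
$\{a_n/4\leq|\omega|\leq a_n/2\}$, and these annuli are disjoint. We fix $c>0$ so small that $|\nabla X-I|\leq1/2$ on the
whole family.

Every $X\in\mathcal X$ is then a diffeomorphism with Lipschitz gradient, smooth outside the origin. It satisfies $(H_p)$
for all $p$, with $G=1$ and $M\leq c'(1+|\omega|)$ for a constant $c'$ common to the family. Its density at the origin is
\begin{equation}\label{f0}
f^X(0)=(2\pi)^{-d/2}\Big(1+c\sum_na_n\Big)^{-d}.
\end{equation}

A {\it procedure of depth $L$} does not know $X$ and works sequentially. At each step, using its past observations and
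auxiliary randomness, it does one of three things: it draws a particle of generation 1 from $\PP$; or it selects an
existing particle $\omega$ of generation $j<L$ and a time $t>0$, and draws a particle of generation $j+1$ from
$P_t(\omega,\cdot)$; or it stops and returns a number $Z$. It observes the position of every particle, and the values
there of $X$ and of all its derivatives. Its cost $\nu$ is the number of particles. Depth 1 means independent drawings.

\bigskip\noindent{\bf Proposition 3.} {\it a) There is $c_0=c_0(d,L)>0$ with the following property. If $N\geq1$ and a
procedure of depth $L$ has $\EE\nu\leq N$ for all $X\in\mathcal X$, then for some $X\in\mathcal X$
$$\PP\big(|Z-f^X(0)|\geq c_0N^{-L/d}\big)\geq1/4 .$$

b) If $L\leq d/2$, no procedure of depth $L$ satisfies $\EE Z=f^X(0)$, $\EE Z^2<\infty$ and $\EE\nu<\infty$ for every
$X\in\mathcal X$.}

\bigskip\noindent{\bf Proof.} For $r\leq4^{-L}$, let $F_r$ be the event that some particle satisfies $|\omega|\leq r$.
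We claim that
\begin{equation}\label{hit}
\PP(F_r)\leq Cr^{d/L}\,\EE\nu .
\end{equation}
Put $\rho=r^{1/L}\leq1/4$, and call a particle of generation $j$ {\it close} if $|\omega|\leq\rho^j$. On $F_r$ some
particle is close. A new particle of generation 1 is close with probability at most $C\rho^d$.

Consider a child of a particle of generation $j$ which is not close. If $e^{-t/2}\leq1/2$, the child has a density
bounded by $C$. Otherwise the ball $\{|\omega|\leq\rho^{j+1}\}$ lies at distance at least $\rho^j/4$ from the mean of the
child. At that distance an isotropic Gaussian density is at most $C\rho^{-jd}$, whatever its variance. In both cases the
child is close with conditional probability at most $C\rho^d$. So the $n$-th particle exists and is the first close one
with probability at most $C\rho^d\,\PP(\nu\geq n)$. Summing over $n$ proves (\ref{hit}).

We run the procedure for all $X$ with the same random inputs. If two maps agree on $\{|\omega|>r\}$, they have the same
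event $F_r$, and outside $F_r$ their runs coincide. This is the case when $X$ comes from a finite sequence and $X'$ is
obtained by appending the term $r$. By (\ref{f0}) we then have $|f^X(0)-f^{X'}(0)|\geq c_1r$, with $c_1=c_1(d)>0$.

a) Take for $X$ the identity, and $r=c_2N^{-L/d}$ with $c_2$ so small that $r\leq4^{-L}$ and $\PP(F_r)\leq1/2$. Outside
$F_r$, the common output is at distance at least $c_1r/2$ from one of the two values $f^X(0)$, $f^{X'}(0)$. For one of
them this happens with probability at least $1/4$.

b) Suppose that such a procedure exists, and put
$$Q(X)=\EE[1+\nu+Z^2],\qquad Q_r(X)=\EE[(1+\nu+Z^2)\one_{F_r^c}].$$
By (\ref{hit}), $\PP(F_r)\leq Cr^2Q(X)$, so $Q_r(X)\to Q(X)$ as $r\to0$. Let $X,X'$ be as above, with outputs $Z,Z'$.
Both are unbiased, hence
$$c_1r\leq|\EE[(Z-Z')\one_{F_r}]|\leq\big(\|Z\one_{F_r}\|_2+\|Z'\one_{F_r}\|_2\big)\,r\sqrt{CQ(X)} .$$
Now $\|Z\one_{F_r}\|_2\to0$ as $r\to0$. There is therefore $c_3>0$, independent of $X$, such that for all $r$ small
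enough (depending on $X$)
$$\EE[Z'^2\one_{F_r}]\geq\frac{2c_3}{Q(X)},\qquad Q_r(X)\geq Q(X)-\frac{c_3}{Q(X)} .$$
Since $Q_r(X')=Q_r(X)$, this yields $Q(X')\geq Q(X)+c_3/Q(X)$.

Starting from the identity and repeating this step, we obtain a sequence $(a_n)$ whose initial segments define maps $X^n$
with $Q(X^n)^2\geq2c_3n$. The map $X^\infty\in\mathcal X$ defined by the whole sequence agrees with $X^n$ on
$\{|\omega|>a_{n+1}\}$. Hence
$$Q(X^\infty)\geq Q_{a_{n+1}}(X^n)\geq Q(X^n)-c_3\qquad\mbox{for all }n,$$
which contradicts $Q(X^\infty)<\infty$.\fin

In particular, for $d\geq2$, no unbiased method based on independent drawings has finite variance and finite mean cost
for all $X$ satisfying our hypotheses.

\sect{4. UNBIASED FORMULAE}

As soon as $L>d/2$ and $\theta$ is small, the second moments in (\ref{level}) decrease geometrically, and the series
(\ref{sum}) can be summed by drawing $k$ at random. Before doing so we remove the need to compute $\Gamma[X_j,T_{ij}]$,
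the analogue of the term $\Gamma[X,1/\Gamma[X]]$ in (\ref{bou}).

Let $t=r_k^4$. Given $\omega$, draw $\omega'$ from $P_t(\omega,\cdot)$ and $\omega''$ from $P_{Ut}(\omega,\cdot)$, where
$U$ is an independent uniform variable on $[0,1]$. Primes denote evaluation at these two points. Let $V=V_k(X-x)$, let
$J$ be the Jacobian matrix of $V_k$ at $X-x$, and put
$$\Delta'=X'-X,\qquad\Delta''=X''-X,\qquad R=V'-V-J\Delta',$$
$$\Sigma=\sigma''-\sigma+\Delta''(b'')^\top+b''(\Delta'')^\top .$$
We define
\begin{equation}\label{gt}
\tilde g_k=-V\cdot\Big(2Tb''+\frac{(T'-T)\Delta'}t\Big)-\tr(TJ\Sigma)-\frac{\Delta'\cdot TR}t .
\end{equation}
This requires only the values of $X$, $\sigma$, $b$ and $G$ at three points.

\bigskip\noindent{\bf Lemma 3.} {\it Under the hypotheses of proposition 1, for all $k\geq0$,}
$$\EE\tilde g_k=I_k,\qquad\EE Z_k(\tilde g_k)^2\leq C\,2^{-k(2L-d-\eta)} .$$

\noindent{\bf Proof.} Write $r=r_k$ and $\zeta=|\Delta'|/\sqrt t$, and let
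$$W=|T|\,|b''|+\zeta\,\frac{|T'-T|}{\sqrt t}+|T|\,\frac{|\Sigma|}{\sqrt t}+|T|\,\zeta^3 .$$
By (\ref{lz}) and lemma 1, the norms $\|\zeta\|_p$, $\|T\|_{p/2}$, $\|\Sigma/\sqrt t\|_{p/2}$ and
$\|(T'-T)/\sqrt t\|_{p/4}$ are at most $C$. Hence $\|W\|_{p/5}\leq C$, and all the terms below are integrable.

By reversibility the pair $(\omega,\omega')$ is exchangeable. The variable
$$\Delta'\cdot(TV'+T'V)=2\Delta'\cdot TV+\Delta'\cdot TJ\Delta'+\Delta'\cdot TR+\Delta'\cdot(T'-T)V$$
changes sign when $\omega$ and $\omega'$ are exchanged, so it has mean zero. It\^o's formula gives
$$\EE[\Delta'|\omega]=t\,\EE[b''|\omega],\qquad\EE[\Delta'(\Delta')^\top|\omega]=t\,\EE[\sigma+\Sigma\,|\omega].$$
We insert these relations in the first two terms and divide by $t$. Since $T$ is symmetric and
$\tr(TJ\sigma)=G\tr J=G\dv V_k(X-x)$, the result is $I_k-\EE\tilde g_k=0$.

By (\ref{V}), $|R|\leq Cr^{-1-d}|\Delta'|^2$. As $\sqrt t=r^2$, it follows that $|\tilde g_k|\leq Cr^{1-d}W$, which
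settles the case $k=0$. For $k\geq1$ let $B=\{|X-x|\leq r\}$. Proposition 1 c) gives the required bound for
$\tilde g_k\one_B$. Outside $B$ we have $V=0$ and $J=0$, and $V'=0$ unless $|\Delta'|\geq r/2$, that is, unless
$\zeta\geq1/(2r)$. Therefore
$$\EE[\tilde g_k^2\one_{B^c}]\leq Cr^{2-2d}\,\|W\|_{p/5}^2\,\PP\Big(\zeta\geq\frac1{2r}\Big)^{1-10/p}
\leq Cr^{2-2d+p-10}\leq C\,2^{-2kL},$$
and proposition 1 a) applies to this part.\fin

We can now state the main result. We choose
$$L=\lfloor d/2\rfloor+1,\qquad\theta=\frac1{4d+20},\qquad\pi_k=(1-2^{-1/4})\,2^{-k/4}\quad(k\geq0),$$
and let $\Lambda$ be a random integer with law $(\pi_k)$, independent of the trees. These choices depend on $d$ alone.

\bigskip\noindent{\bf Proposition 4.} {\it Let $d\geq1$ and assume $(H_p)$ with $p=4(d+3)^3$. For every $x\in\RR^d$,
\begin{equation}\label{main}
f_G(x)=\EE\Big[\frac{Z_\Lambda(g_\Lambda)}{\pi_\Lambda}\Big]=\EE\Big[\frac{Z_\Lambda(\tilde g_\Lambda)}{\pi_\Lambda}\Big].
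\end{equation}
For both estimators, the variance and the mean cost are bounded in terms of $d$ and $\|M\|_p$ only. The first uses
$\lfloor d/2\rfloor+1$ generations and evaluates $X$ and $H^G$. The second uses one more generation and evaluates only
$X$, $\Gamma[X_i,X_j]$, $A[X_i]$ and $G$.

Consequently the mean $\hat f_N(x)$ of $N$ independent copies of either estimator has mean cost at most $CN$, obeys the
central limit theorem, and satisfies}
$$\sup_{x\in\RR^d}\|\hat f_N(x)-f_G(x)\|_{L^2}\leq\frac C{\sqrt N}.$$

\noindent{\bf Proof.} We have $2L\leq d+2$ and $p-10\geq4d(d+2)(d+5)$, so that $\theta(p-10)\geq2dL$. Moreover
$\eta=1/2$ and $2L-d\geq1$. Let $Y_k$ stand for $Z_k(g_k)$ or for $Z_k(\tilde g_k)$. By proposition 1 a), (\ref{level})
and lemma 3, $\EE Y_k=I_k$ and $\EE Y_k^2\leq C2^{-k/2}$. Hence
$$\EE\big[(Y_\Lambda/\pi_\Lambda)^2\big]=\sum_k\frac{\EE Y_k^2}{\pi_k}\leq C\sum_k2^{-k/4}<\infty .$$
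Fubini's theorem and (\ref{sum}) give $\EE[Y_\Lambda/\pi_\Lambda]=\sum_kI_k=f_G(x)$. Only the tree of index $\Lambda$ is
built. Its mean size given $\Lambda$ is at most $C$ by proposition 1 b), and (\ref{gt}) adds two points per leaf. The
last assertions follow.\fin

By proposition 3 b), the depth $\lfloor d/2\rfloor+1$ of the first estimator is the smallest possible in every
dimension. Where $f(x)>0$, dividing the estimate of $f_G(x)$ by that of $f(x)$ gives $\EE[G|X=x]$, with an asymptotically
normal error of order $N^{-1/2}$.

\bigskip\noindent{\bf Comment.} For $d=1$ the tree is a single point, and $\sum_k g_k$ is the variable averaged in
(\ref{bou}); in that case [7] needs much less integrability than we do. For $d\geq2$, $\sum_kg_k$ is the estimator of
Malliavin and Thalmaier [17], studied under first order hypotheses by Bally and Caramellino [2].

The closest earlier work is that of Kohatsu-Higa and Yasuda [14], who regularize the kernel and balance the resulting
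bias against a variance which blows up. Blanchet and Liu [5] randomize such a regularization for max-stable vectors in
dimension $d\geq3$. They announce the rate $(\log\log\log N/N)^{1/2}$, for an estimator of infinite mean cost. Their
drawings are independent, so by proposition 3 a) such a rate cannot hold uniformly under our hypotheses.

The rate $N^{-1/2}$ was known under other assumptions. The classical formula with $d$ integrations by parts [20] needs
$d+1$ derivatives of $X$. The forward-reverse method [19], which essentially attains this rate, concerns transition
densities of Markov processes. Conditioning [15] and numerical smoothing [3] need a conditional density in closed form,
or the solution of $X=x$ in some coordinates. Methods which exploit such additional structure are outside the scope of
proposition 3.

Several of our tools are borrowed. Splitting goes back to Kahn and Harris [11], and its combination with Markov moves on
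the inputs is the subset simulation of Au and Beck [1]. Giles and Haji-Ali [10] use branching paths to reduce the variance
of multilevel differences for digital options, and count pairs of leaves as in (\ref{pairs}). In neutron transport, a
singular estimator of the flux at a point is cured by biased sampling near the detector [12], [22]. Drawing the level at
random is due to McLeish [18] and to Rhee and Glynn [21]. The antisymmetric variable of lemma 3 is Stein's device of
exchangeable pairs [23], and lemma 2 uses a Gaussian barrier of a kind familiar for parabolic equations. For variance
reduction in the classical Malliavin formulae by localization, see [6] and [13].

The price of proposition 4 is the simulation of $P_t$ and a high moment condition, which we have not optimized. The
constants may grow quickly with $d$, the cost is controlled in mean only, and the trees depend on the point $x$. We do
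not know whether the extra generation used by the second estimator is necessary.

\begin{center}{\small REFERENCES}\end{center}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

[1] {\sc Au S.-K., Beck J. L.} ``Estimation of small failure probabilities in high dimensions by subset simulation'',
{\it Probab. Eng. Mech.} 16, 263-277 (2001).

[2] {\sc Bally V., Caramellino L.} ``Riesz transform and integration by parts formulas for random variables'',
{\it Stochastic Process. Appl.} 121 (2011); arXiv:0911.2631.

[3] {\sc Bayer C., Ben Hammouda C., Tempone R.} ``Multilevel Monte Carlo with numerical smoothing for robust and efficient
computation of probabilities and densities'', arXiv:2003.05708.

[4] {\sc Beskos A., Roberts G. O.} ``Exact simulation of diffusions'', {\it Ann. Appl. Probab.} 15, 2422-2444 (2005).

[5] {\sc Blanchet J., Liu Z.} ``Malliavin-based multilevel Monte Carlo estimators for densities of max-stable processes'',
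arXiv:1702.00428.

[6] {\sc Bouchard B., Ekeland I., Touzi N.} ``On the Malliavin approach to Monte Carlo approximation of conditional
expectations'', {\it Finance Stoch.} 8, 45-71 (2004).

[7] {\sc Bouleau N.} ``Dirichlet forms in simulation'', arXiv, October 2006.

[8] {\sc Bouleau N., Hirsch F.} {\it Dirichlet Forms and Analysis on Wiener Space}, De Gruyter, 1991.

[9] {\sc Fukushima M., Oshima Y., Takeda M.} {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., De Gruyter, 2011.

[10] {\sc Giles M. B., Haji-Ali A.-L.} ``Multilevel path branching for digital options'', arXiv:2209.03017.

[11] {\sc Kahn H., Harris T. E.} ``Estimation of particle transmission by random sampling'',
{\it Nat. Bur. Standards Appl. Math. Ser.} 12, 27-30 (1951).

[12] {\sc Kalos M. H.} ``On the estimation of flux at a point by Monte Carlo'', {\it Nucl. Sci. Eng.} 16, 111-117 (1963).

[13] {\sc Kohatsu-Higa A., Pettersson R.} ``Variance reduction methods for simulation of densities on Wiener space'',
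{\it SIAM J. Numer. Anal.} 40, 431-450 (2002).

[14] {\sc Kohatsu-Higa A., Yasuda K.} ``Estimating multidimensional density functions for random variables in Wiener space'',
{\it C. R. Acad. Sci. Paris} Ser. I 346, 335-338 (2008).

[15] {\sc L'Ecuyer P., Puchhammer F., Ben Abdellah A.} ``Monte Carlo and quasi-Monte Carlo density estimation via
conditioning'', arXiv:1906.04607.

[16] {\sc Ma Z.-M., R\"ockner M.} {\it Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.

[17] {\sc Malliavin P., Thalmaier A.} {\it Stochastic Calculus of Variations in Mathematical Finance}, Springer, 2006.

[18] {\sc McLeish D.} ``A general method for debiasing a Monte Carlo estimator'', {\it Monte Carlo Methods Appl.} 17,
301-315 (2011).

[19] {\sc Milstein G. N., Schoenmakers J. G. M., Spokoiny V.} ``Transition density estimation for stochastic differential
equations via forward-reverse representations'', {\it Bernoulli} 10, 281-312 (2004).

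[20] {\sc Nualart D.} {\it The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

[21] {\sc Rhee C.-H., Glynn P. W.} ``Unbiased estimation with square root convergence for SDE models'',
{\it Oper. Res.} 63, 1026-1043 (2015).

[22] {\sc Steinberg H. A., Kalos M. H.} ``Bounded estimators for flux at a point in Monte Carlo'',
{\it Nucl. Sci. Eng.} 44, 406-412 (1971).

[23] {\sc Stein C.} {\it Approximate Computation of Expectations}, IMS Lecture Notes 7, 1986.
\par}

\end{document}
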